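\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{\bf Anomalous Dimensions and Protected Excitations of Holographic Wilson Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The D3 brane dual to a half BPS Wilson line in the rank $k$ symmetric representation carries a tower of short multiplets $\bj$ of $OSp(4^*|4)$. We extend this spectrum to representations with several rows and compute its first quantum correction, in the limit $g\to0$ with $q=g^2k/8\pi$ fixed. Every multiplet with $j\geq1$ acquires an anomalous dimension. We obtain it in closed form for all $j$ and $q$, and for any gauge group and highest weight. The lowest one is $(g^2N/4\pi^2)(\pi q/\sinh\pi q)^2$. The multiplets become long by combining with pairs of charged excitations that are absent from the Abelian brane action. The charged excitations also account for the known mismatch between the D3 brane and the Schur index. Finally, we find all the operators that remain protected at small nonzero coupling, for every representation of $U(N)$ and R-charge below $N/2$. For the symmetric representation they are the excitations of the D5 brane.
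\end{abstract}

\tableofcontents

\section{Introduction}

Supersymmetric Wilson loops are among the few observables of $\mathcal N=4$ Yang-Mills that can be followed in detail on both sides of the AdS/CFT correspondence. In the fundamental representation the loop is the boundary of a string \cite{MRY}. For symmetric and antisymmetric representations of large rank, the string is replaced by a D3 brane on $AdS_2\times S^2$ or a D5 brane on $AdS_2\times S^4$ \cite{DF,Y1}. A general Young tableau calls for one D3 brane per row \cite{GP}.

The oscillations of these objects are dual to local operators on the line. Faraggi and Pando Zayas \cite{FPZ} diagonalized the quadratic action of a single D3 brane and found one short multiplet $\bj$ of $OSp(4^*|4)$ for each integer $j\geq0$. They left aside tableaux with several rows, which require a non-Abelian theory. The D5 brane carries a different tower, made of half BPS multiplets $\mathcal B_f$ with $f\geq1$ \cite{FPZ,D5}.

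Later work has raised two questions about the D3 tower. The first concerns quantum corrections. The multiplets with $j\geq1$ lie at the unitarity bound, where they can recombine into long multiplets \cite{AW}. Giombi, Jiang and Komatsu \cite{GJK} showed that the half BPS operators missing from the D3 brane do exist but decouple exponentially. They left open the fate of the unprotected operators of higher spin. The second question concerns the Schur index of the line \cite{GKL}. At large $N$ it is the same for symmetric and antisymmetric representations \cite{HO}, and it disagrees with the D3 tower \cite{II}. Imamura, Sei and Zou \cite{ISZ} recently proved that no combination of Wilson lines reproduces the index of the tower, and proposed a bare 't Hooft line in its place.

In the gauge theory, the low lying operators have been studied in perturbation theory at fixed representation \cite{AM,AW}, most recently for arbitrary representations in \cite{AMST}. Large representations are governed by a classical saddle point \cite{large}, whose stability was analyzed in \cite{ACKMR}. To our knowledge, the dependence of the dimensions of the tower on the flux $k$ has not been found.

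Our aim is to answer both questions in a controlled regime. We take the Yang-Mills coupling $g$ to zero with $q=g^2k/8\pi$ fixed. For the symmetric representation, the primary of $\bj$ turns out to have dimension
\begin{equation}\label{main}
\Delta_j=j+\frac{g^2N}{4\pi^2}F_j(q)+O(g^4),\qquad
F_j(q)=\sum_{a=1}^{j}\frac1a\left|\frac{\Gamma(a+iq)\,\Gamma(j+1-a+iq)}{\Gamma(a)\,\Gamma(j+1-a)}\right|^2 .
\end{equation}
This holds at finite $N$ and resums all terms of the form $g^2(g^2k)^p$. It is a special case of the mixing matrix \eqref{Gamma}, which applies to any gauge group and highest weight. We also determine the protected operators for every representation of $U(N)$, in \eqref{P}. That formula gives the states themselves, whereas the index only counts them with signs.

We use two known tools. One is the extraction of anomalous dimensions from multiplet recombination, as in \cite{RT}. The other is the description of BPS operators by supercharge cohomology \cite{GGKM,CY}. All our derivations are in the weakly coupled gauge theory. We do not compute the anomalous dimensions at large 't Hooft coupling, where we only offer a conjecture.

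Section \ref{s2} recalls the classical backgrounds, and section \ref{s3} gives the non-Abelian spectrum around them. The anomalous dimensions are computed in section \ref{s4}. Section \ref{s5} treats the protected operators and the index, and section \ref{s6} lists open problems. Conventions and the longer derivations are in the appendices.

\section{Review of the classical configurations}\label{s2}

\subsection{D3 branes and their multiplets}

We write the $AdS_5$ metric as $L^2(-dt^2+d\vec x^2+dy^2)/y^2$, with $L^2/\alpha'=\sqrt\lambda$ and $\lambda=g^2N$, and set $r=|\vec x|$. A row of length $k_i$ corresponds to a D3 brane with embedding and gauge potential \cite{DF}
\begin{equation}\label{brane}
y=\frac{r}{\kappa_i},\qquad A_t=\frac{\sqrt\lambda}{2\pi y}=\frac{q_i}{r},\qquad
\kappa_i=\frac{k_i\sqrt\lambda}{4N},\qquad q_i=\frac{g^2k_i}{8\pi}.
\end{equation}
Label conformal primaries by their dimension, $SO(3)$ spin and $SO(5)$ representation. The spectrum found in \cite{FPZ} is $\bigoplus_{j\geq0}\bj$, where
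\begin{align}
\mathbf 0&=(1,0,\mathbf5)\oplus(\tfrac32,\tfrac12,\mathbf4)\oplus(2,1,\mathbf1),\nonumber\\
\bj&=(j,j-1,\mathbf1)\oplus(j+\tfrac12,j-\tfrac12,\mathbf4)\oplus(j+1,j,\mathbf5)\oplus(j+1,j,\mathbf1)\label{mult}\\
&\quad\oplus(j+\tfrac32,j+\tfrac12,\mathbf4)\oplus(j+2,j+1,\mathbf1),\qquad j\geq1.\nonumber
\end{align}

Let $J$ and $R_x,R_y$ be the Cartan generators of $SO(3)$ and $SO(5)$. The line preserves eight Poincar\'e supercharges $Q_{\epsilon_0\epsilon_1\epsilon_2}$, with $\epsilon_i=\pm$ and $(J,R_x,R_y)=\frac12(\epsilon_0,\epsilon_1,\epsilon_2)$. Each obeys
\begin{equation}\label{alg}
\{Q_{\epsilon_0\epsilon_1\epsilon_2}^\dagger,Q_{\epsilon_0\epsilon_1\epsilon_2}\}=\Delta+\epsilon_0J-\epsilon_1R_x-\epsilon_2R_y .
\end{equation}
A unitary superconformal primary of spin $s$ and $SO(5)$ highest weight $(R_x,R_y)$ satisfies \cite{GS,AW}
\begin{equation}\label{unit}
\Delta\geq s+R_x+R_y+1,\qquad\text{or}\qquad s=0,\quad\Delta=R_x+R_y .
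\end{equation}
The multiplets with $j\geq1$ saturate the first bound, so they may become long. The multiplet $\mathbf 0$ cannot. A long multiplet that reaches dimension one has only a singlet there, and not a $\mathbf 5$.

\subsection{Classical gauge theory solution}

Consider the line $P\exp\int(iA_\tau+\Phi^6)d\tau$ for a gauge group $G$, in the representation $R$ of highest weight $\mu$. Coherent states turn it into a path integral over $h(\tau)\in G$ with weight
\begin{equation}
\exp\int d\tau\,\big(\mu,\;h^{-1}(iA_\tau+\Phi^6)h-h^{-1}\partial_\tau h\big).
\end{equation}
If $g^2\mu$ is held fixed, the whole action is proportional to $1/g^2$, and $g^2$ counts loops around a saddle point \cite{large,ACKMR}. In the gauge $h=1$ the saddle is
\begin{equation}\label{saddle}
\Phi^6=-iA_\tau=\frac{g^2\mu}{4\pi r}.
\end{equation}
The gauge transformations that remain take values, on the line, in the stabilizer $G_\mu$ of $\mu$. To each root $\alpha$ we attach the number
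\begin{equation}
q_\alpha=\frac{g^2\alpha(\mu)}{4\pi}.
\end{equation}
For $U(N)$ one has $\Phi^6=\mathrm{diag}(q_i)/r$ and $q_\alpha=q_i-q_m$, with the same $q_i$ as in \eqref{brane}. The diagonal entries are thus the fields on the D3 branes. Since $2\pi q_i=\kappa_i\sqrt\lambda$, our limit has $\lambda$ small and $\kappa_i$ large.

\section{Open string excitations}\label{s3}

\subsection{Bosonic fluctuations}

The five scalars $\Phi^1,\dots,\Phi^5$ vanish on the saddle, and $SO(5)$ prevents them from mixing with other fields. Define
\begin{equation}
X=\frac{\Phi^1+i\Phi^2}{\sqrt2},\qquad Y=\frac{\Phi^3+i\Phi^4}{\sqrt2},\qquad z=\frac{x^1+ix^2}{\sqrt2}.
\end{equation}
The component $X^\alpha$ along a root has the kinetic operator
\begin{equation}\label{kin}
-\Big(\partial_\tau+\frac{q_\alpha}{r}\Big)^2-\nabla^2+\frac{q_\alpha^2}{r^2}=-\partial_\tau^2-\frac{2q_\alpha}{r}\partial_\tau-\nabla^2 .
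\end{equation}
The $1/r^2$ terms cancel, which is why the BPS line does not suffer the instability studied in \cite{ACKMR}. Regular solutions of spin $l$ therefore behave as $r^l$ near the line. The coefficient $X^\alpha_l$ of $z^l$ is a line operator in $(l+1,l,\mathbf5)$, for any $q_\alpha$.

The Coulomb term does change the norm of this operator, by which we mean the coefficient of $\tau^{-2\Delta}$ in $\langle O(\tau)O^\dagger(0)\rangle$ at $\tau>0$. We solve for the propagator in appendix \ref{aB1} and obtain
\begin{equation}\label{norm}
\|X_l^\alpha\|^2=n_l\,s_{l+1}(q_\alpha)\,e^{-\pi q_\alpha},\qquad n_l=\frac{2^lg^2}{4\pi^2},
\end{equation}
where
\begin{equation}\label{s}
s_a(q)=\frac{|\Gamma(a+iq)|^2}{\Gamma(a)^2}=\frac{\pi q}{\sinh\pi q}\prod_{m=1}^{a-1}\Big(1+\frac{q^2}{m^2}\Big).
\end{equation}
The $q$ dependence in \eqref{norm} is the Sommerfeld factor of Coulomb scattering. The Cartan components are free and have norm $n_l$.

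\subsection{The remaining fluctuations}

Supersymmetry spares us the coupled equations of the other fields. The one-particle states along a given root form a unitary representation of $OSp(4^*|4)$.\footnote{A constant gauge rotation on the right side of \eqref{alg} would be a central extension of the algebra. The Killing form of $osp(4^*|4)$ is nondegenerate, so there is no nontrivial one.} The only $SO(5)$ representations present are $\mathbf1$, $\mathbf4$ and $\mathbf5$.

Every nontrivial multiplet of this kind contains a $\mathbf5$. Suppose that it does not. Since the supercharges act nontrivially, it contains a $\mathbf 4$, and hence a state with $R_x=R_y=\frac12$ and $J\geq0$. Both $Q_{++-}$ and its adjoint must annihilate this state, because they map it to weights of the $\mathbf5$. Then \eqref{alg} gives $\Delta+J=0$, which is impossible.

Each multiplet therefore contains one of the $X_l^\alpha$, which has $\Delta-J=1$. No $Q$ lowers $\Delta-J$, so the primary has $\Delta-s\leq1$. By \eqref{unit} it is a singlet with $\Delta=s+1$, or $(1,0,\mathbf4)$, or $(1,0,\mathbf5)$. These are the primaries of the doubletons $\bj$, with $j$ integer or half-integer, each of which has the single $\mathbf 5$ given by $(j+1,j,\mathbf5)$ \cite{GS,FPZ}. Hence $j=l$, and every root carries exactly the tower $\bigoplus_{j\geq0}\bj$.

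\subsection{The non-Abelian spectrum}\label{s33}

At leading order, the operators on the line are thus the invariant polynomials
\begin{equation}\label{fock}
\Sym\Big(\mathfrak g\otimes\bigoplus_{j\geq0}\bj\Big)^{G_\mu},
\end{equation}
where $\mathfrak g$ is the gauge algebra and $\Sym$ is the graded symmetric algebra. We call the generators \emph{letters}. For $n$ distinct rows $G_\mu=U(1)^n\times U(N-n)$, and the letters are listed in table \ref{t1}.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|}
\hline
Matrix element & $U(N-n)$ & Interpretation\\ \hline\hline
$(i,i)$, $i\leq n$ & singlet & oscillations of brane $i$\\ \hline
$(i,m)$, $i\neq m$, both $\leq n$ & singlet & string between two branes\\ \hline
$(i,m)$, $(m,i)$, $i\leq n<m$ & (anti)fundamental & string from brane $i$ to the horizon\\ \hline
both indices $>n$ & adjoint & traces give closed strings\\ \hline
\end{tabular}
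\caption{Excitations for a tableau with $n$ distinct rows. Each matrix element carries the full tower. The Abelian analysis of \cite{FPZ} sees the first line.}\label{t1}
\end{table}

Strings of macroscopic length might be expected to be heavy, but the electric field prevents this. By \eqref{brane}, a static string with ends on two branes, at $y_1<y_2$, has for one of its orientations the energy
\begin{equation}\label{string}
E=\frac{\sqrt\lambda}{2\pi}\left[\int\frac{\sqrt{d\vec x^2+dy^2}}{y^2}-\frac1{y_1}+\frac1{y_2}\right]\geq0 .
\end{equation}
Equality holds for a string at any fixed $\vec x$, including one that runs to the horizon $y_2=\infty$. These classical strings have zero energy for all $\kappa_i$. It is natural to identify them with the off-diagonal letters, although nothing below depends on this.

\section{Supersymmetry and conformal dimensions}\label{s4}

\subsection{Operators of zero twist}

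Set $Q=Q_{-++}$ and $Q'=Q_{+-+}$, and define the twist
\begin{equation}\label{twist}
\cT=\{Q^\dagger,Q\}=\Delta-J-R_x-R_y\geq0 .
\end{equation}
Every short multiplet has states with $\cT=0$, and no long multiplet does. By \eqref{mult} the tower has four series of such letters, with $l\geq0$:
\begin{equation}\label{letters}
\begin{array}{c|cccc}
&\Delta&J&R_x&R_y\\ \hline
X_l&l+1&l&1&0\\
Y_l&l+1&l&0&1\\
\psi_l,\ b_l&l+\frac32&l+\frac12&\frac12&\frac12
\end{array}
\end{equation}
In this sector $\ell=R_x+R_y$ equals the number of letters, and we call it the length.

The letters come from the scalars $X,Y$ and two gaugino components $\psi,b$. We show in appendix \ref{aB2} that
\begin{equation}\label{var}
QX=QY=QA_{\bar z}=Q\psi=0,\qquad QA_z=\psi,\qquad Qb=-i[X,Y],\qquad Q'X=\psi,
\end{equation}
the last relation holding up to a phase. It fixes the norm of $\psi_l$. The state $Q'^\dagger X^\alpha_l$ would have $R_x=\frac32$, so it vanishes, and \eqref{alg} gives
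\begin{equation}\label{normpsi}
\|\psi^\alpha_l\|^2=2(l+1)\,\|X^\alpha_l\|^2 .
\end{equation}

\subsection{Action of the supercharge}

To obtain gauge invariant line operators, take a point $\vec x$ in the plane $x^3=0$. Parallel transport each field radially from $\vec x$ to the line, and conjugate it by $h$. The variable $h$ is $Q$ invariant, because $iA_\tau+\Phi^6$ is. The transporter is not, and its variation is a gauge rotation with parameter
\begin{equation}
c(\vec x)=\int_0^1du\;z\,\psi(u\vec x).
\end{equation}
The transported fields therefore obey
\begin{equation}\label{Qfields}
QX=-i[c,X],\quad QY=-i[c,Y],\quad Q\psi=-i\{c,\psi\},\quad Qb=-i\{c,b\}-i[X,Y].
\end{equation}

Now expand these fields in line operators. All four fields have zero twist. Rotations and dilatations then imply that an operator of twist $\cT$ enters with an integer power of $z$ times $|z|^{\cT}$. At leading order the zero twist parts are
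\begin{equation}
X(z)=\sum_{l\geq0}z^lX_l,\qquad c(z)=\sum_{a\geq1}\frac{z^a}{a}\,\psi_{a-1},
\end{equation}
with $Y(z)$ and $b(z)$ analogous to $X(z)$. Twists are nonnegative, so these parts satisfy \eqref{Qfields} by themselves. In particular,
\begin{equation}\label{QX}
QX_j=-i\sum_{a=1}^j\frac1a\,[\psi_{a-1},X_{j-a}].
\end{equation}
Each letter has a norm of order $g^2$, so \eqref{QX} is an effect of relative order $g$, and loops correct it only at higher order. Its coefficients do not depend on the background. The flux enters through the norms alone.

\subsection{Conformal dimensions}

The invariant operators made of one letter $X_j$ are
\begin{equation}
O_j(v)=(v,X_j),
\end{equation}
where $v$ lies in the center of the Lie algebra of $G_\mu$. They belong to the multiplets $\bj$ on the branes. By \eqref{letters}, nothing else with the same charges has zero twist, so they mix only among themselves.

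Their anomalous dimension is their twist. The state $Q^\dagger O_j$ has the same small twist as $O_j$, and it has $R_y=-\frac12$. It must vanish, because \eqref{alg} for $Q_{-+-}$ requires $\cT+2R_y\geq0$. The mixing matrix $\Gamma_j$ is then given by
\begin{equation}
n_j\,(v,\Gamma_jv)=\|QO_j(v)\|^2 .
\end{equation}
In terms of root components, \eqref{QX} reads
\begin{equation}
QO_j(v)=-i\sum_\alpha\alpha(v)\sum_{a=1}^j\frac1a\,\psi^\alpha_{a-1}X^{-\alpha}_{j-a},
\end{equation}
where $\alpha$ runs over all the roots, positive and negative. The terms are orthogonal two-particle states. We evaluate their norms with \eqref{norm} and \eqref{normpsi}. The factors $e^{\mp\pi q_\alpha}$ of the two particles cancel, and we find
\begin{equation}
\|QO_j(v)\|^2=\sum_\alpha\alpha(v)^2\sum_{a=1}^j\frac2a\,n_{a-1}n_{j-a}\,s_a(q_\alpha)\,s_{j+1-a}(q_\alpha).
\end{equation}
Since $2n_{a-1}n_{j-a}=n_jg^2/4\pi^2$, our result is
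\begin{equation}\label{Gamma}
\boxed{\;(v,\Gamma_jv)=\frac{g^2}{4\pi^2}\sum_\alpha\alpha(v)^2F_j(q_\alpha)+O(g^4),\qquad
F_j(q)=\sum_{a=1}^j\frac{s_a(q)\,s_{j+1-a}(q)}{a}.\;}
\end{equation}
The sum is empty for $j=0$, as it must be. For $j\geq1$ the function $F_j$ is strictly positive. All these multiplets therefore become long, except for those of decoupled $U(1)$ factors of $G$.

For $U(N)$, the diagonal matrix $v$ has equal entries on rows of equal length, empty rows included. The mixing matrix is a weighted graph Laplacian,
\begin{equation}
(\Gamma_jv)_i=\frac{g^2}{4\pi^2}\sum_{m=1}^NF_j(q_i-q_m)\,(v_i-v_m).
\end{equation}
For one row, the eigenvector $v=(N-1,-1,\dots,-1)$ gives \eqref{main}. For a fixed number of distinct rows and large $N$, the tower on brane $i$ has anomalous dimensions $\lambda F_j(q_i)/4\pi^2$. Different branes mix at relative order $1/N$.

\subsection{Checks and limits}

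The first three functions are
\begin{equation}
F_1=\Big(\frac{\pi q}{\sinh\pi q}\Big)^2,\qquad F_2=\frac32(1+q^2)F_1,\qquad F_3=\frac16(1+q^2)(11+5q^2)F_1 .
\end{equation}
At $q=0$, $F_j$ is the harmonic number $1+\frac12+\dots+\frac1j$. This limit belongs to ordinary perturbation theory \cite{AM,AW}. For $j=1$ it gives $\Delta=1+\lambda/4\pi^2$, the known dimension of $\Phi^6$ \cite{AM}. No constant was adjusted to obtain this agreement.

As a second check, the fermion $\psi_j$ lies in the same multiplet as $X_j$ and must have the same anomalous dimension. Write $c_a=\psi_{a-1}/a$. The third relation in \eqref{Qfields} integrates to $Qc=-ic^2$, so that
\begin{equation}
Q(v,c_{j+1})=-i\sum_{\alpha>0}\alpha(v)\sum_{a=1}^jc_a^\alpha\,c^{-\alpha}_{j+1-a}.
\end{equation}
Repeating the computation, we get \eqref{Gamma} with $F_j$ replaced by
\begin{equation}
\frac{j+1}2\sum_{a=1}^j\frac{s_a\,s_{j+1-a}}{a\,(j+1-a)}.
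\end{equation}
This equals $F_j$ by partial fractions.

The large flux limits are derived in appendix \ref{aB3}. At fixed $j$ and $q\to\infty$,
\begin{equation}\label{largeq}
F_j(q)\sim\frac{4\pi^2}{j!\,(j-1)!}\binom{2j-1}{j}\,q^{2j}\,e^{-2\pi q},\qquad 2\pi q=\kappa\sqrt\lambda .
\end{equation}
At this order the spectrum of \cite{FPZ} is therefore approached exponentially fast. The approach is not uniform in the spin. For $q\to\infty$ with $j/q^2$ fixed,
\begin{equation}\label{cross}
F_j(q)\to e^{-2q^2/j}\,K_0(2q^2/j),
\end{equation}
where $K_0$ is the modified Bessel function. The suppression is lost at $j\sim q^2$, beyond which \eqref{cross} grows as $\log(j/q^2)$.

\section{Protected excitations: arbitrary representations}\label{s5}

Having seen that most of the tower is lifted, we ask what survives. In this section $G=U(N)$, the representation $R$ is fixed but arbitrary, and $g$ is small and nonzero. We describe the space $\mathcal P_R$ of line operators whose twist vanishes exactly.

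\subsection{The general formula}

Three ingredients are needed. The first is the space $\mathcal G$ of protected bulk operators built from the letters \eqref{letters}. For $\ell<N$ these are the multi-graviton operators \cite{CY}. The second is the space of matrix valued words
\begin{equation}\label{B}
B=\bigoplus_{f\geq1}B_f,\qquad B_f=\mathrm{span}\big\{X_0^aY_0^{f-a},\;X_0^aY_0^{f-1-a}\psi_0\big\},
\end{equation}
with all exponents nonnegative. Here $B_f$ is the zero twist part of the half BPS multiplet $\mathcal B_f$, whose primary is a rank $f$ symmetric traceless tensor of $SO(5)$ with $\Delta=f$. In particular $\mathcal B_1=\mathbf0$.

The third ingredient is group theoretical. For partitions $\xi,\eta$ of the same integer $m$, let $V_{\xi\eta}$ be the representation of $U(N)$ with highest weight $(\xi_1,\xi_2,\dots,0,\dots,-\eta_2,-\eta_1)$. Let $n^R_{\xi\eta}$ be its multiplicity in $\End\,R$, and let $S^\xi$ denote the irreducible representations of the permutation group $S_m$. In appendix \ref{aC} we show that
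\begin{equation}\label{P}
\boxed{\;\mathcal P_R=\mathcal G\otimes\bigoplus_{m\geq0}\ \bigoplus_{|\xi|=|\eta|=m}n^R_{\xi\eta}\,\big(S^\xi\otimes S^\eta\otimes B^{\otimes m}\big)^{S_m}\qquad\text{in lengths }\ell<N/2 .\;}
\end{equation}
There is no restriction on the number of boxes, so the formula covers $k\sim N$, where the branes are relevant.

\subsection{D3 and D5 branes}

For the symmetric representation $\End\,R=\bigoplus_{m\leq k}V_{(m)(m)}$. For the antisymmetric one $\End\,R=\bigoplus_{m\leq\min(k,N-k)}V_{(1^m)(1^m)}$. In both cases $S^\xi\otimes S^\eta$ is trivial, so
\begin{equation}\label{symm}
\mathcal P_{\rm sym}=\mathcal G\otimes\bigoplus_{m\leq k}\Sym^mB,\qquad
\mathcal P_{\rm antisym}=\mathcal G\otimes\bigoplus_{m\leq\min(k,N-k)}\Sym^mB .
\end{equation}
The two lines have the same protected operators, and not merely the same index. They form the Fock space of the D5 brane multiplets $\mathcal B_f$, truncated in particle number. Of the D3 tower, only $\mathbf0$ appears among the one-particle states.

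Next take $n\leq N/2$ rows of lengths $k_i$, with $k_i-k_{i+1}\geq\ell$ and $k_{n+1}=0$. Koike's formula \cite{Koike} gives $n^R_{\xi\eta}=\sum_\nu c^R_{\xi\nu}c^R_{\eta\nu}$ in terms of Littlewood-Richardson coefficients. Each skew tableau $R/\nu$ with $m\leq\ell$ boxes consists of rows of lengths $m_1,\dots,m_n$ that share no column. The representation $\bigoplus_\xi c^R_{\xi\nu}S^\xi$ is then the subspace of $(\mathbb C^n)^{\otimes m}$ of weight $(m_1,\dots,m_n)$. Summing over $\nu$ gives
\begin{equation}\label{nrows}
\mathcal P_R=\mathcal G\otimes\Sym\big(\mathfrak{gl}_n\otimes B\big)^{U(1)^n}.
\end{equation}
This is the protected spectrum of $n$ separated D3 branes. It consists of an $n\times n$ matrix of towers $\mathcal B_f$, subject to one Gauss law per brane.

As a check, consider the length two scalars that are antisymmetric in $X_0,Y_0$ and contain no factor from $\mathcal G$. Their number is the dimension of $(\Lambda^2\mathfrak{gl}_n)^{U(1)^n}$, namely $n(n-1)$. This agrees with the count of protected quarter BPS multiplets of dimension two in \cite{AMST}.

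\subsection{The index}

Weight the zero twist states by $(-1)^F p_x^{J+R_x}p_y^{J+R_y}$. The letters \eqref{letters} sum to
\begin{equation}
\mathcal I=1-\frac{(1-p_x)(1-p_y)}{1-p_xp_y}.
\end{equation}
This is the one-particle index of the D3 tower \cite{II}. The symmetric line at large $k$ and $N$ has instead the one-particle index of $B$, which is $p_x/(1-p_x)+p_y/(1-p_y)$ \cite{HO}.

The spectrum \eqref{fock} reconciles the two. For one row, its generators at large $N$ are of three types. Traces of $U(N-1)$ adjoint letters give the bulk index. The letters of the brane contribute $\mathcal I$. Finally, there are words that start with an antifundamental letter, continue with any number of adjoint letters and end with a fundamental one. These contribute $\mathcal I^2/(1-\mathcal I)$, and
\begin{equation}
\mathcal I+\frac{\mathcal I^2}{1-\mathcal I}=\frac{p_x}{1-p_x}+\frac{p_y}{1-p_y}.
\end{equation}
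The mismatch is exactly the contribution of the third type. These words include the partners with which the tower recombines. There is no conflict with the theorem of \cite{ISZ}, which takes the tower to be the only light excitations of the fundamental strings ending on the brane. Equation \eqref{string} suggests that there are others at strong coupling too.

\section{Conclusions}\label{s6}

We have found the spectrum of the half BPS Wilson line at large highest weight, together with the first correction to the dimensions of all the multiplets carried by the D3 branes. The multiplets with $j\geq1$ are not protected, but their leading anomalous dimensions are exponentially small at large flux. The exactly protected operators are built from the half BPS tower $\mathcal B_f$, for every representation. Our results are established at weak coupling. If dimensions depend analytically on $g$, then \eqref{P} also holds at generic coupling.

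Several problems remain open.
\begin{itemize}
\item The exponent $\kappa\sqrt\lambda$ in \eqref{largeq} is the large $\kappa$ limit of $\sqrt\lambda(\sqrt{1+\kappa^2}-1)$, the action of the disk worldsheet ending on the D3 brane \cite{Y2}. We conjecture that this action controls the planar anomalous dimensions at large $\lambda$ and fixed $\kappa$. We have not derived this.
\item The zero energy strings of section \ref{s33} should be quantized at large $\lambda$. This would test their identification with the off-diagonal letters.
\item For $\ell\geq N/2$ our computation of the cohomology no longer applies. Giant gravitons \cite{II} and other finite $N$ states are expected at lengths of order $N$.
\end{itemize}

\appendix

\section{Notation and Conventions}

The Euclidean action is $g^{-2}\int\big[\frac14(F_{\mu\nu},F_{\mu\nu})+\frac12(D_\mu\Phi^I,D_\mu\Phi^I)+\dots\big]$, with $D=\partial-i[A,\cdot\,]$. The invariant form $(\cdot,\cdot)$ identifies weights with elements of the Cartan subalgebra. For $U(N)$ it is $(u,v)=2\,\mathrm{tr}\,uv$, so that $\mu=\frac12\mathrm{diag}(k_i)$. Root vectors obey $(E_\alpha,E_{-\alpha})=1$, whence $(v,[E_\alpha,E_{-\alpha}])=\alpha(v)$. A unit normalized component of $X$ has the free propagator $g^2/4\pi^2x^2$. We set $A_z=(A_1-iA_2)/\sqrt2$ and assign it $J=1$.

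\section{Explicit Calculations}

\subsection{The charged propagator}\label{aB1}

Let $K_l=\langle X^\alpha(\tau,\vec x)\,X_l^{\alpha\dagger}(0)\rangle$ and $q=q_\alpha$. Rotations and dilatations give
\begin{equation}
K_l=\frac{z^l\,H(\theta)}{(\tau^2+r^2)^{l+1}},\qquad\theta=\arctan\frac\tau r .
\end{equation}
On functions $z^lf(\tau,r)$ the Laplacian acts as $z^l\big(\partial_r^2+\frac{2l+2}r\partial_r\big)f$. The equation defined by \eqref{kin} then becomes
\begin{equation}
\big(\partial_\theta-2(l+1)\tan\theta\big)\big(H'+2qH\big)=0 .
\end{equation}
Thus $H'+2qH$ is a multiple of $(\cos\theta)^{-2l-2}$. Regularity on the line, at $\theta=\pm\pi/2$, forces the multiple to vanish. Hence $H=N_l(q)e^{-2q\theta}$.

To find $N_l$, integrate the equation for the Green function over $\tau$. The term containing $q$ is a total derivative, so $\int d\tau\,K_l$ does not depend on $q$. Explicitly,
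\begin{equation}
\int d\tau\,K_l=\frac{z^l}{r^{2l+1}}N_l(q)I_l(q),\qquad I_l(q)=\int_{-\pi/2}^{\pi/2}d\theta\,\cos^{2l}\theta\,e^{-2q\theta}.
\end{equation}
We have $I_0=\sinh(\pi q)/q$, and two integrations by parts give $4(l^2+q^2)I_l=2l(2l-1)I_{l-1}$. It follows that $N_l(q)/N_l(0)=I_l(0)/I_l(q)=s_{l+1}(q)$.

The coefficient of $\bar z'^{\,l}$ in the free propagator $g^2/4\pi^2(x-x')^2$ gives $N_l(0)=2^lg^2/4\pi^2$. Finally we send $r\to0$ at $\tau>0$, so that $\theta\to\pi/2$, and obtain \eqref{norm}.

\subsection{Supersymmetry variations}\label{aB2}

In ten dimensional notation, the line couples to a null component of the gauge field. The other eight components, $(A_1,A_2,A_3,\Phi^1,\dots,\Phi^5)$, form a vector $A_I$ of the transverse $SO(8)$. The preserved Poincar\'e supercharges form a chiral spinor $\varepsilon$ of this group. The gaugino splits into a spinor $\chi$ of the same chirality and a spinor $\zeta$ of the opposite one. Up to constants, the standard transformations are
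\begin{equation}
\delta A_I=\varepsilon\gamma_I\zeta,\qquad\delta\chi=\big(\tfrac12F_{IJ}\gamma^{IJ}+F_{+-}\big)\varepsilon .
\end{equation}
We use $SO(8)$ weights, the first three of which are $(J,R_x,R_y)$. The fields $A_z,X,Y$ are unit vectors of weights $e_1,e_2,e_3$. The supercharges $Q$ and $Q'$ have weights $\frac12(-,+,+,\varsigma)$ and $\frac12(+,-,+,\varsigma)$, with the same sign $\varsigma$ fixed by the chirality.

In a weight basis the $\gamma_I$ are fermionic creation and annihilation operators, and all their nonzero entries have the same modulus. A supercharge of weight $w$ therefore maps the field of weight $e$ to $\zeta_{w+e}$, with a coefficient of fixed modulus. It gives zero if $w+e$ is not a spinor weight. Hence $Q$ annihilates $X$, $Y$ and $A_{\bar z}$. Moreover, $QA_z$ and $Q'X$ both have weight $\frac12(+,+,+,\varsigma)$, so they agree up to a phase.

Two preserved Poincar\'e supercharges anticommute to a covariant translation along the line, which carries no $J$ or R-charge. Thus $Q^2=0$ and $Q\psi=0$. The field $b$ is the component of $\chi$ of weight $\frac12(+,+,+,-\varsigma)$. Its variation under $Q$ has weight $e_2+e_3$ and is a nonzero multiple of $[X,Y]$. Rescaling $b$ completes \eqref{var}.

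\subsection{Limits of $F_j$}\label{aB3}

At large $q$, \eqref{s} gives $s_a\sim2\pi q^{2a-1}e^{-\pi q}/(a-1)!^2$. Equation \eqref{largeq} then follows from the Vandermonde identity
\begin{equation}
\sum_{a=1}^j\binom ja\binom{j-1}{a-1}=\binom{2j-1}{j}.
\end{equation}

For \eqref{cross}, the product formula for $\sinh$ gives $s_a=\prod_{m\geq a}(1+q^2/m^2)^{-1}$. Thus $s_a\leq\min(1,a/q^2)$, and $s_a\to e^{-q^2/a}$ when $a$ is of order $q^2$. Put $a=uj$ and $w=q^2/j$. Each term of $F_j$ is at most $1/(wj)$, so by bounded convergence
\begin{equation}
F_j\to\int_0^1\frac{du}{u}\,e^{-w/u(1-u)}=\int_{-\infty}^\infty d\phi\,e^{-4w\cosh^2\phi}=e^{-2w}K_0(2w).
\end{equation}
In the middle step we symmetrized under $u\to1-u$ and set $2u=1+\tanh\phi$.

\section{The Cohomology of $Q$}\label{aC}

Let $\mathcal C$ be the algebra of polynomials in the matrix elements of the letters \eqref{letters}. At $g=0$ the zero twist operators are $(\mathcal C\otimes\End\,R)^{U(N)}$. At first order in $g$ the supercharge acts on them by \eqref{Qfields}. Since $\cT=\{Q^\dagger,Q\}$, the operators with no anomalous dimension at order $g^2$ correspond to the cohomology of this action \cite{GGKM}. Taking invariants commutes with cohomology, so we need $H(\mathcal C)$ as a representation of $U(N)$. We compute it by the invariant theory method of Loday, Quillen and Tsygan, which Hanlon extended to nontrivial representations \cite{LQT}. We then show that higher orders lift nothing further.

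\subsection{Open words}

With odd variables $\theta_1,\theta_2$, the zero twist part of \eqref{Qfields} is
\begin{equation}
Q\Xi=-i\,\Xi^2,\qquad\Xi=c(z)+\theta_1X(z)+\theta_2Y(z)+\theta_1\theta_2b(z).
\end{equation}
The letters are dual to the nonconstant monomials of the algebra $A=\mathbb C[z]\otimes\Lambda[\theta_1,\theta_2]$. The supercharge splits a letter in two by the dual of the multiplication in $A$.

The space $W$ of nonempty words in the letters is therefore the reduced cobar complex of $A$, with cohomology $\mathrm{Ext}^{>0}_A(\mathbb C,\mathbb C)$. This $\mathrm{Ext}$ algebra factorizes over tensor products. It has one exterior generator $\psi_0$ for $\mathbb C[z]$, and one polynomial generator, $X_0$ or $Y_0$, for each $\Lambda[\theta_i]$. Thus $H(W)=B$, with the representatives \eqref{B}.

\subsection{Decomposition under $U(N)$}

Let $V=\mathbb C^N$, and let $T_m\subset V^{\otimes m}\otimes V^{*\otimes m}$ be the tensors all of whose contractions vanish. For $N\geq2m$ one has \cite{Koike}
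\begin{equation}\label{Tm}
T_m=\bigoplus_{|\xi|=|\eta|=m}V_{\xi\eta}\otimes S^\xi\otimes S^\eta
\end{equation}
under $U(N)\times S_m\times S_m$. Polynomials of length $\ell$ contain only the $V_{\xi\eta}$ with $m\leq\ell$.

By the first fundamental theorem of invariant theory, the equivariant maps from $V^{\otimes m}\otimes V^{*\otimes m}$ to $\mathcal C$ are spanned by diagrams. A diagram is a product of traces and of $m$ words, possibly empty, that join the vector indices to the covector indices according to a permutation. By the second fundamental theorem, the diagrams of length $\ell$ are independent when $\ell+m\leq N$.

Now restrict these maps to $T_m$. By complete reducibility the restriction is onto, and its kernel is spanned by the maps that factor through a contraction. These are the diagrams with an empty word. In lengths up to $N-m$ we thus have
\begin{equation}
\mathrm{Hom}_{U(N)}(T_m,\mathcal C)=\mathcal C^{U(N)}\otimes\mathbb C[S_m]\otimes W^{\otimes m}.
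\end{equation}
This is an isomorphism of complexes, because $Q$ acts on each word and each trace separately.

The cohomology in length $\ell$ involves lengths up to $\ell+1$ and $m\leq\ell$, so the condition $2\ell<N$ suffices. The K\"unneth formula and \eqref{Tm} give
\begin{equation}
\mathrm{Hom}_{U(N)}\big(V_{\xi\eta},H(\mathcal C)\big)=\mathcal G\otimes\big(S^\xi\otimes S^\eta\otimes B^{\otimes m}\big)^{S_m}.
\end{equation}
Multiplying by $n^R_{\xi\eta}$ and summing yields the right side of \eqref{P}.

\subsection{Higher orders}

We have represented every class by elements of $\mathcal G$ times equivariant polynomials in $X_0,Y_0,\psi_0$. Tensoring $R$ with a power of the determinant does not change $\End\,R$, so we may embed $R$ in $V^{\otimes k}$. We view the latter as $k$ coincident fundamental lines. By the first fundamental theorem, the representatives are sums of products of three kinds of operators:
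\begin{itemize}
\item permutations of the $k$ lines, which include the projector onto $R$;
\item a single letter $X_0$, $Y_0$ or $\psi_0$ inserted on one line;
\item bulk graviton operators.
\end{itemize}
All three are annihilated by $Q$ at nonzero coupling. The first are topological, the second lie in multiplets $\mathbf0$, and the third lie in half BPS multiplets of the bulk theory.

Fix the charges, and let $\mathcal H_g$ be the finite dimensional space of operators whose twist tends to zero with $g$. A product of the operators above, placed at separated points, is exactly $Q$ closed. So is its projection onto $\mathcal H_g$, since $Q$ commutes with $\cT$. As $g\to0$ this projection tends to the free product.

On $\mathcal H_g$, with unit normalized letters, we have $Q=g\,(Q_1+O(g))$, where $Q_1$ is the differential studied above. We have just seen that each class of $Q_1$ has a representative which is a limit of exactly closed operators. The same is true of each element $Q_1O$, which is the limit of $QO/g$. Hence $\dim\ker Q\geq\dim\ker Q_1$ for small $g$. The reverse inequality holds because a small perturbation cannot lower the rank of a matrix.

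It follows that $Q$ and $Q_1$ have cohomologies of equal dimension in each charge sector. By \eqref{twist}, the cohomology of $Q$ is $\mathcal P_R$. This establishes \eqref{P}.

\end{document}
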